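\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Tm}{Theorem}[section]
\newtheorem{La}[Tm]{Lemma}
\newtheorem{Pn}[Tm]{Proposition}
\theoremstyle{definition}
\newtheorem{Dn}[Tm]{Definition}
\newtheorem{Rk}[Tm]{Remark}

\def\BC{{\mathbb C}}
\def\BR{{\mathbb R}}
\def\la{\lambda}
\def\vk{\varkappa}
\def\vp{\varphi}
\def\ve{\varepsilon}
\def\wt{\widetilde}
\def\wh{\widehat}
\def\ov{\overline}
\def\cT{{\mathcal T}}
\def\cS{{\mathcal S}}
\def\cE{{\mathcal E}}
\def\cD{{\mathcal D}}
\def\cN{{\mathcal N}}
\def\cL{{\mathcal L}}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}

\title{Completion and inverse scattering problems for Dirac type systems
with singularities: the non-rational case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
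\maketitle

\begin{abstract}
Dirac type systems on the semiaxis are considered whose matrix potentials have
singularities and are square integrable at infinity. Their left reflection
coefficients are exactly the generalized Schur functions satisfying the Szeg\H{o}
condition, and the system is uniquely recovered. All possible singularities are
described. Their total multiplicity equals the number of poles of the reflection
coefficient in the upper halfplane. The related $j$-unitary completion problem is
solved without rationality. If infinitely many singularities are allowed, every
locally square integrable function is the $A$-function of exactly one system.
\end{abstract}

\section{Introduction}\label{intro}

The recovery of a $j$-unitary matrix function from the quotient of two of its
blocks is closely tied to inverse scattering for the self-adjoint Dirac type system
\begin{equation}\label{sys}
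u'(x,\la)=i\big(\la j+jV(x)\big)u(x,\la)\quad (x\ge 0),
\end{equation}
\[
j=\begin{bmatrix}I_{m_1}&0\\0&-I_{m_2}\end{bmatrix},\qquad
V=\begin{bmatrix}0&v\\v^*&0\end{bmatrix},\qquad m=m_1+m_2 .
\]
Fritzsche, Kirstein and Sakhnovich \cite{FKS} solved both problems for rational
data. Let $R$ be a rational $m_2\times m_1$ matrix function, contractive on $\BR$,
with $R(\infty)=0$. By Theorem 1.1 of \cite{FKS}, there is a unique rational $W$
of the same McMillan degree which is $j$-unitary on $\BR$, has no poles in the
upper halfplane $\BC_+$, equals $I$ at infinity, and satisfies
\begin{equation}\label{compl}
R=W_{21}W_{11}^{-1}.
\end{equation}
By Theorem 4.1 of \cite{FKS}, these $R$ correspond one-to-one, as left reflection
coefficients, to the so-called pseudo-exponential potentials $v$. Here $R$ may have
poles in $\BC_+$ and $v$ may have singularities. We remove the rationality
assumption from both theorems, and we determine the form and the number of the
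singularities.

We write $F^\#(\la)=F(\ov\la)^*$, and $\col[F,G]$ is the block column with entries
$F$ and $G$. A matrix function $R$ of bounded type in $\BC_+$ which is contractive
a.e.\ on $\BR$ has a coprime factorization
\begin{equation}\label{KL}
R=sb^{-1},
\end{equation}
where $s$ is holomorphic and contractive in $\BC_+$ and $b$ is inner (see the
Appendix). The {\it generalized Schur class} $\cS_\vk$ consists of those $R$ for
which $b$ is rational of degree $\vk$. In this case $R$ has $\vk$ poles in $\BC_+$,
counted with multiplicity, and we normalize $b(\infty)=I$. We put
\[
\cE(R)=-\frac1\pi\int_\BR\log\det\big(I-R(\la)^*R(\la)\big)\,d\la\in[0,\infty].
\]

A {\it completion} of $R$ is an $m\times m$ matrix function $W$ of the Smirnov
class $N^+$ in $\BC_+$ such that $W^*jW=j$ a.e.\ on $\BR$ and \eqref{compl} holds.
For rational $W$, membership in $N^+$ just means the absence of poles in $\BC_+$.

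\begin{Tm}\label{TmC}
$(i)$ A matrix function $R$ has a completion if and only if $R$ is of bounded type
in $\BC_+$, $R^*R<I$ a.e.\ on $\BR$, and $R^*|_\BR$ is also the boundary value of
a function of bounded type in $\BC_+$.

$(ii)$ In that case there is a minimal completion $W_0$ such that the completions
of $R$ are exactly the functions $W_0\diag(\theta_1,\theta_2)$ with square inner
$\theta_1,\theta_2$. It is unique up to a constant block diagonal unitary right
factor. Its first block column is
\begin{equation}\label{col1}
\col[b,s]\,\vp^{-1},\qquad\text{where $\vp$ is outer and }\
\vp^*\vp=I-s^*s\ \text{ on }\BR .
\end{equation}
For the rational $R$ considered above, $W_0$ is the function $W$ of \cite{FKS}.

$(iii)$ We have $W_0^*jW_0\ge j$ in $\BC_+$ if and only if $R$ is contractive in
$\BC_+$. More generally, if $R\in\cS_\vk$, then the unitary completion
\eqref{PG} of $R$ belongs to $\cS_\vk$ as well.
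\end{Tm}

Turning to \eqref{sys}, we have to say how solutions pass through a singularity.
Let $\cT_\ell$ be the class of $m\times m$ matrix functions $T$ such that
\begin{equation}\label{PW}
T(\la)=e^{i\la\ell j}+\int_{-\ell}^{\ell}e^{i\la t}N(t)\,dt,\quad
N\in L^2(-\ell,\ell),\qquad T^\#jT=j .
\end{equation}
This is the usual transformation operator representation. The transfer matrix of
a square integrable potential over an interval of length $\ell$ belongs to
$\cT_\ell$, and $\cT_{\ell}\cT_{\ell'}\subset\cT_{\ell+\ell'}$. We require only
that this representation persists.

\begin{Dn}\label{DnS}
Let $\Sigma$ be the set of points of $[0,\infty)$ near which $v$ is not square
integrable. Assume that $0\notin\Sigma$ and that $\Sigma$ has no finite limit
points. A {\it fundamental solution} is an $m\times m$ solution $u$ of \eqref{sys}
on $[0,\infty)\setminus\Sigma$ such that $u(0,\la)=I$ and
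\[
u(x_2,\cdot)u(x_1,\cdot)^{-1}\in\cT_{x_2-x_1}\qquad
(x_1<x_2,\quad x_1,x_2\notin\Sigma).
\]
The pair $(v,u)$ is called a {\it system with singularities}, and its solutions are
the functions $u(x,\la)c(\la)$. It is called {\it regular} if $\Sigma=\emptyset$.
\end{Dn}

In \cite{FKS} solutions are continued meromorphically in $x$. This is a special
case of Definition \ref{DnS} (Remark \ref{RkM} and Lemma \ref{LaW}). In general
$v$ does not determine $u$ (Remark \ref{RkN}), which is why $u$ is a part of the
data. Nothing is assumed about the behaviour of $v$ near $\Sigma$, but this
behaviour turns out to be rigid. We call $x_0\in\Sigma$ an {\it integer
singularity} if
\begin{equation}\label{int}
v(x)-\frac{\rho}{x-x_0}\quad\text{is square integrable near $x_0$}
\end{equation}
for a constant matrix $\rho$ whose singular values are integers. The sum
$\nu(x_0)$ of these singular values is the {\it multiplicity} of $x_0$.

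\begin{Tm}\label{TmS}
A potential $v$ as in Definition \ref{DnS} has a fundamental solution if and only
if all its singularities are integer.
\end{Tm}

Suppose that $v$ is square integrable at infinity, so that $\Sigma$ is finite. We
shall see that there is a unique solution $Y=\col[Y_1,Y_2]$ with
\begin{equation}\label{Jost}
e^{-i\la x}Y(x,\la)\to\col[I_{m_1},0]\qquad(x\to\infty,\quad\la\in\BC_+).
\end{equation}
Its boundary values on $\BR$ satisfy \eqref{Jost} locally in measure. (Convergence
a.e.\ can fail even for regular systems \cite{Den2}.) The {\it left reflection
coefficient} is $R_L(\la)=Y_2(0,\la)Y_1(0,\la)^{-1}$. Our main result is the
following.

\begin{Tm}\label{TmM}
$(i)$ An $m_2\times m_1$ matrix function $R$ is the left reflection coefficient of
a system with singularities, with $v$ square integrable at infinity, if and only if
$R\in\cS_\vk$ for some $\vk\ge0$ and $\cE(R)<\infty$. The system is uniquely
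determined by $R$.

$(ii)$ The number of poles of $R$ in $\BC_+$ is
\begin{equation}\label{index}
\vk=\sum_{x_0\in\Sigma}\nu(x_0).
\end{equation}

$(iii)$ The function $Y(0,\cdot)$ is the column \eqref{col1}, normalized by
$\vp(i\infty)=I$. The potential is recovered as follows. The factor $s$ in
\eqref{KL} is the Weyl function of a regular system with a potential
$v_0\in L^2(0,\infty)$. Take a minimal realization
\begin{equation}\label{real}
b(\la)=I-iC(\la I_\vk-A^*)^{-1}C^*,\qquad A-A^*=iC^*C,
\end{equation}
and let $y=\col[y_1,y_2]$ solve $y'=ij(yA+V_0y)$, $y(0)=\col[C,0]$. Then
\begin{equation}\label{rec}
v=v_0+2i\,y_1S^{-1}y_2^*,\qquad S(x)=-I_\vk+\int_0^xy(t)^*y(t)\,dt .
\end{equation}
\end{Tm}

The rational functions of \cite{FKS} satisfy the conditions in $(i)$, since for
them $\det(I-R^*R)$ is rational on $\BR$ and equals $1+O(\la^{-2})$. Even in that
case, formula \eqref{index} and the uniqueness among all systems with
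singularities go beyond \cite{FKS}.

The later work on rectangular potentials known to us concerns regular systems.
Sakhnovich gave a procedure to recover a locally square integrable potential, such
as $v_0$, from its Weyl function \cite{Sa1}. He characterized these Weyl functions
using the positivity of a family of integral operators \cite{Sa2}, and identified
them with $R_L$ for summable potentials and for rational data without poles in
$\BC_+$ \cite{Sa3}. The same positivity is the basic hypothesis in the $A$-function
approach of Gesztesy and Sakhnovich \cite{GS}. Theorem \ref{TmA} below removes it
altogether. For $\vk=0$ and scalar $v$, Theorem \ref{TmM} is the nonlinear
Plancherel theorem; see Sylvester and Winebrenner \cite{SW} and Denisov
\cite{Den1}.

The link between negative squares and singularities goes back to Krein and Langer
\cite{KL2}; see also \cite{LLS,RS}. Kaltenb\"ack and Woracek \cite{KW} solved the
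inverse problem for indefinite $2\times2$ canonical systems, whose singularities
also carry additional data. Their theorem does not single out the Dirac potentials.
For Schr\"odinger operators with meromorphic solutions, Grinevich and Novikov
\cite{GN} count negative squares in terms of the poles of the potential, which is
the closest analogue of \eqref{index} that we know. Interior singularities with
prescribed matching conditions on a finite interval are treated in \cite{GY}.

Theorem \ref{TmC} is proved by the classical method of Darlington synthesis
\cite{Ar,DH}, and for $b=I$ it is known; related factorizations with $\vk>0$ are
in \cite{DD}. The main tool for the other theorems is Sakhnovich's generalized
B\"acklund--Darboux transformation (see \cite{SSR}). The idea of removing a $1/x$
singularity by Darboux transformations is known from radial Dirac operators
\cite{AHM}.

Section \ref{SecC} contains the proof of Theorem \ref{TmC}. Singularities are
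studied locally in Section \ref{SecS}. The direct problem is solved in Section
\ref{SecD} and the inverse problem in Section \ref{SecI}. The standard facts
(A1)--(A5) that we use are listed in the Appendix.

\section{Completion problem}\label{SecC}

\begin{proof}[Proof of Theorem \ref{TmC}]
If $W$ is a completion, then $W^*jW=j$ gives, a.e.\ on $\BR$,
\begin{equation}\label{nec}
I-R^*R=(W_{11}W_{11}^*)^{-1}>0,\qquad R^*=W_{12}W_{22}^{-1}.
\end{equation}
So the conditions in $(i)$ are necessary.

Assume that they hold. Let $R_*$ be the function of bounded type with boundary
values $R^*$, and let $R_*=s_*b_*^{-1}$ be its coprime factorization. On $\BR$ both
$\det(I-s^*s)$ and $\det(I-s_*^*s_*)$ equal $\det(I-R_*R)$, a nonzero function of
bounded type. By (A1) there are outer $\vp,\vp_*$ with $\vp^*\vp=I-s^*s$ and
$\vp_*^*\vp_*=I-s_*^*s_*$. Put
\[
W_0=\begin{bmatrix}b&s_*\\s&b_*\end{bmatrix}\diag(\vp^{-1},\vp_*^{-1})\in N^+ .
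\]
Since $b^*s_*=b^*R^*b_*=s^*b_*$ on $\BR$, this is a completion of $R$. So is every
$W_0\diag(\theta_1,\theta_2)$ with inner $\theta_k$.

Conversely, by \eqref{compl} and \eqref{nec} any completion $W$ equals
$W_0\diag(\theta_1,\theta_2)$ with $\theta_1=\vp b^{-1}W_{11}$ and
$\theta_2=\vp_*b_*^{-1}W_{22}$. These functions are unitary a.e.\ and belong to
$N^+$ by (A2), so they are inner. Two minimal completions divide each other, and
hence differ by a constant factor.

Let $R$ be rational and let $W=W_0\diag(\theta_1,\theta_2)$ be the completion from
\cite{FKS}. As $\det W$ is rational, $\theta_1$, $\theta_2$ and $W_0$ are rational.
The poles of $W_0$ lie in $\ov{\BC_-}$ and, by $j$-unitarity, its zeros lie in
$\ov{\BC_+}$. So there is no cancellation, and
$\deg W=\deg W_0+\deg\theta_1+\deg\theta_2$. Since $\deg W_0\ge\deg R=\deg W$, the
$\theta_k$ are constant. This proves $(i)$ and $(ii)$.

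For $(iii)$, let $W_{ik}$ be the blocks of $W_0$ and put
\begin{equation}\label{PG}
{\bf S}=\begin{bmatrix}\vp\\s\end{bmatrix}b^{-1}
\begin{bmatrix}I&-W_{12}\end{bmatrix}+\begin{bmatrix}0&0\\0&W_{22}\end{bmatrix},
\qquad \Omega=\begin{bmatrix}W_{11}&W_{12}\\0&I\end{bmatrix}.
\end{equation}
Then $W_0^*jW_0-j=\Omega^*(I-{\bf S}^*{\bf S})\Omega$. Thus ${\bf S}$ is unitary on
$\BR$, and $R$ is its lower left block. Let $R\in\cS_\vk$, and recall the notation
$\cD(\cdot)$ from (A2). A vector $\col[f_1,f_2]\in H^2$ lies in $\cD({\bf S})$
whenever $b^{-1}(f_1-W_{12}f_2)$ has no poles in $\BC_+$, which amounts to $\vk$
linear conditions. On the other hand, $\col[f_1,0]\in\cD({\bf S})$ forces
$f_1\in bH^2$. Hence $\cD({\bf S})$ has codimension $\vk$, that is,
${\bf S}\in\cS_\vk$. For $\vk=0$ this gives $W_0^*jW_0\ge j$. Conversely, that
inequality makes ${\bf S}$, and so $R$, contractive in $\BC_+$.
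\end{proof}

Part $(ii)$ also shows that the condition on the McMillan degree cannot be dropped
from the uniqueness statement in the rational case.

\section{Singularities of Dirac type systems}\label{SecS}

Let $v$ be locally square integrable on an interval. A {\it triple} for $v$
consists of a constant $n\times n$ matrix $A$, an $m\times n$ function $y$ and a
Hermitian $n\times n$ function $S$ such that
\begin{equation}\label{tr}
y'=ij(yA+Vy),\qquad S'=y^*y,\qquad A^*S-SA=iy^*jy .
\end{equation}
The first equation gives $i(y^*jy)'=A^*y^*y-y^*yA$, so the last identity need only
be checked at one point. Where $\det S\ne0$ we put $Q=yS^{-1}y^*$ and
\begin{equation}\label{gbdt}
\wt v=v+2iQ_{12},\qquad w(x,\la)=I+iyS^{-1}(\la-A^*)^{-1}y^*j .
\end{equation}
The basic formulas of the B\"acklund--Darboux transformation \cite{SSR}, which
follow from \eqref{tr} by direct calculation, are
\begin{gather}
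ij\wt V=ijV+jQj-Q,\qquad w'=i(\la j+j\wt V)w-iw(\la j+jV),\label{g1}\\
w^{-1}=jw^\#j=I-iy(\la-A)^{-1}S^{-1}y^*j .\label{g2}
\end{gather}
Moreover, $(A^*,yS^{-1},-S^{-1})$ is a triple for $\wt v$, and it transforms $\wt v$
back into $v$. In the next lemma $\det S$ may vanish between $x_1$ and $x_2$.

\begin{La}\label{LaT}
Let $x_1<x_2$, let $S(x_1)$ and $S(x_2)$ be invertible, and let $T(x,\la)$ solve
\eqref{sys} with $T(x_1,\la)=I$. Then
$\wt T=w(x_2,\cdot)T(x_2,\cdot)w(x_1,\cdot)^{-1}\in\cT_{x_2-x_1}$.
\end{La}

\begin{proof}
In this proof the subscripts $1,2$ denote values at $x_1,x_2$. From \eqref{tr} and
\eqref{g2} we get
\[
(y^*jT)'=i(\la-A^*)y^*T,\qquad
(\la-A^*)^{-1}y^*jw^{-1}=S(\la-A)^{-1}S^{-1}y^*j .
\]
Hence, with the entire function $E=T_2-y_2S_2^{-1}\int_{x_1}^{x_2}y^*T\,dx$,
\[
\wt T=E+i\big(y_2S_2^{-1}S_1-Ey_1\big)(\la-A)^{-1}S_1^{-1}y_1^*j .
\]
The function $z=Ty_1-y$ satisfies $z'=ij(\la+V)z+ijy(\la-A)$ and $z(x_1)=0$, so it
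is an entire function times $\la-A$. Modulo such functions,
$Ey_1\equiv y_2-y_2S_2^{-1}(S_2-S_1)=y_2S_2^{-1}S_1$. Thus $\wt T$ is entire. Since
$w$ is $j$-unitary on $\BR$ and $w^{\pm1}=I+O(1/\la)$, the Paley--Wiener theorem
gives \eqref{PW}.
\end{proof}

With an $m_1\times m_2$ matrix $\rho$ we associate
$M=ij\left[\begin{smallmatrix}0&\rho\\\rho^*&0\end{smallmatrix}\right]$. The matrix
$M$ is Hermitian and anticommutes with $j$, and its positive eigenvalues are the
nonzero singular values of $\rho$. With $t=x-x_0$, condition \eqref{int} reads
$ijV-M/t\in L^2$. The integers come from the following identity.

\begin{La}\label{LaL}
Let the $2r$ vectors $e_p,je_p$ $(1\le p\le r)$ be orthonormal, and let $n_p\ge1$
be integers. Let the columns of $H$ be nonzero multiples of the vectors $j^le_p$
$(0\le l<n_p)$, and let $\Delta(\sigma)=\diag(\sigma^l)$, indexed in the same way.
Then $\Gamma=\int_0^1\Delta(\sigma)H^*H\Delta(\sigma)\,d\sigma>0$, and
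$Q_0=H\Gamma^{-1}H^*$ satisfies
\begin{equation}\label{leg}
Q_0-jQ_0j=\sum_p(-1)^{n_p-1}n_p\,(e_pe_p^*-je_pe_p^*j).
\end{equation}
\end{La}

\begin{proof}
$\Gamma$ is the Gram matrix in $L^2(0,1)$ of the linearly independent columns of
$H\Delta(\sigma)$. Hence $Q_0=\sum\psi(1)\psi(1)^*$, where $\psi$ runs through any
orthonormal basis of their span. Let $P_l$ be the Legendre polynomials. Since $P_l$
has the parity of $l$ and $e_p\perp je_p$, the functions
$\sqrt{2l+1}\,P_l(\sigma)j^le_p$ form such a basis. Thus
$Q_0=\sum_{p,l}(2l+1)j^le_pe_p^*j^l$. It remains to use
$\sum_{l<n}(-1)^l(2l+1)=(-1)^{n-1}n$.
\end{proof}

Let $AC^2$ be the algebra of functions which are absolutely continuous near $t=0$
and have a square integrable derivative; see (A4). A triple is {\it observable} if
$\bigcap_l\ker y(x)A^l=0$. By \eqref{tr}, this intersection does not depend on $x$.

\begin{Pn}\label{PnC}
For an observable triple the eigenvalues of $S(x)$ are strictly increasing. If
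$d=\dim\ker S(x_0)>0$ at an interior point $x_0$, then $\wt v$ has an integer
singularity of multiplicity $d$ at $x_0$.
\end{Pn}

\begin{proof}
If $yf=0$ on an interval, then $yA^lf=0$ there for all $l$ by \eqref{tr}, so $f=0$.
Hence $S(x_2)-S(x_1)>0$ for $x_1<x_2$, which is the first assertion.

Put
\[
\cN_l=\{f\in\ker S(x_0):\ y(x_0)A^qf=0\text{ for }0\le q<l\},\qquad
E_l=y(x_0)A^l\cN_l .
\]
By observability $\cN_l=0$ for large $l$. The last identity in \eqref{tr} shows
that $A\cN_{l+1}\subset\cN_l$, whence $E_{l+1}\subset E_l$. It also shows that
$E_0\perp jE_0$. Choose an orthonormal basis $e_1,\dots,e_r$ of $E_0$ and integers
$n_p\ge1$ such that $E_l$ is spanned by the $e_p$ with $n_p>l$. As
$E_l\cong\cN_l/\cN_{l+1}$, we have $\sum n_p=d$.

We claim that for $f\in\cN_l$
\[
yf=t^lh_f(t),\qquad h_f\in AC^2,\qquad h_f(0)=(ij)^ly(x_0)A^lf/l!\,.
\]
This is clear for $l=0$. Let $U'=ijVU$ and $U=I$ at $t=0$. For $l\ge1$, variation
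of constants and the claim for $Af\in\cN_{l-1}$ give
\[
yf=t^l\,U(t)\int_0^1\sigma^{l-1}\big(U^{-1}ijh_{Af}\big)(t\sigma)\,d\sigma ,
\]
and the claim follows by (A4).

Choose $f_{p,l}\in\cN_l$ $(l<n_p)$ with $h_{f_{p,l}}(0)=j^le_p$. These vectors form
a basis of $\ker S(x_0)$, which we complete to a basis of $\BC^n$. A change of
basis $y\mapsto yP$, $S\mapsto P^*SP$ does not affect $Q$. In the new basis, with
$\Delta=\Delta(t)$,
\[
y=\begin{bmatrix}z&h\Delta\end{bmatrix},\qquad
S=\begin{bmatrix}G_0&tG_1\Delta\\t\Delta G_1^*&t\Delta G\Delta\end{bmatrix},
\]
\[
G_1(t)=\int_0^1(z^*h)(t\sigma)\Delta(\sigma)\,d\sigma,\qquad
G(t)=\int_0^1\Delta(\sigma)(h^*h)(t\sigma)\Delta(\sigma)\,d\sigma .
\]
Here $z,h,G_0,G_1,G\in AC^2$, the matrix $G_0(0)$ is invertible, and $G(0)$ is the
matrix $\Gamma$ of Lemma \ref{LaL} for $H=h(0)$. Therefore
\[
tQ=\begin{bmatrix}z&h\end{bmatrix}
\begin{bmatrix}G_0&tG_1\\G_1^*&G\end{bmatrix}^{-1}
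\begin{bmatrix}tz^*\\h^*\end{bmatrix}
\]
belongs to $AC^2$ and equals $Q_0$ at $t=0$. By (A4), $Q-Q_0/t\in L^2$. So
\eqref{g1} gives $ij\wt V-M/t\in L^2$ with $M=jQ_0j-Q_0$. By \eqref{leg}, the
positive eigenvalues of $M$ are $n_1,\dots,n_r$.
\end{proof}

Conversely, every integer singularity can be removed.

\begin{Pn}\label{PnR}
Let $v$ have an integer singularity at $x_0$. Then, near $x_0$, $v$ is the
transform \eqref{gbdt} of a square integrable potential by a triple defined in a
full neighbourhood of $x_0$.
\end{Pn}

\begin{proof}
Write $M=\sum_pn_p(je_pe_p^*j-e_pe_p^*)$ with orthonormal $e_p,je_p$ and integers
$n_p\ge1$. Let $A$ consist of Jordan blocks of sizes $n_p$ with eigenvalue $i$. For
the columns $y_{p,l}$ $(0\le l<n_p)$ of $y$, the first equation in \eqref{tr} is
\[
y_{p,l}'=(M/t+B)y_{p,l}+ijy_{p,l-1},\qquad y_{p,-1}=0,\qquad B\in L^2 .
\]
We look for $y_{p,l}=t^{l-n_p}h_{p,l}$ with $h_{p,l}\in AC^2$. With $L=M+n_p-l$, the
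equation becomes
\[
h_{p,l}'=(Lh_{p,l}+ijh_{p,l-1})/t+Bh_{p,l}.
\]
The vector $j^le_p$ is an eigenvector of $L$ with eigenvalue $-l$ for even $l$ and
$2n_p-l$ for odd $l$. So we can prescribe $h_{p,0}(0)=e_p$, and successively
$h_{p,l}(0)$ as a nonzero multiple of $j^le_p$, in such a way that
$Lh_{p,l}(0)+ijh_{p,l-1}(0)=0$.

Once $h_{p,l-1}\in AC^2$ is found, the equation for $g=h_{p,l}-h_{p,l}(0)$ is
$g'=Lg/t+Bg+\psi$ with a known $\psi\in L^2$. The matrix $L$ is Hermitian with
integer eigenvalues. By (A4), the equation without the term $Bg$ has a solution on
$(0,\delta)$, linear in $\psi$, with $g(0)=0$ and $\|g'\|_2\le c\|\psi\|_2$. Since
$\|Bg\|_2\le\sqrt\delta\,\|B\|_2\|g'\|_2$, a Neumann series solves the full
equation for small $\delta$. The same applies on $(-\delta,0)$. We obtain
\[
y=t^{-1}h\Delta(t)^{-1},\qquad h\in AC^2,\qquad\Delta(t)=\diag(t^{n_p-1-l}).
\]

For $t\ne0$ define $S$ by the last identity in \eqref{tr}. As $A$ and $A^*$ have no
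common eigenvalues, this equation has a unique solution. Uniqueness also gives
$S=S^*$ and $S'=y^*y$. Put $G=t\Delta S\Delta$. Each entry satisfies
\[
G_{\alpha\beta}'=\big(\mu G_{\alpha\beta}+(h^*h)_{\alpha\beta}\big)/t,
\]
where $\mu\ge1$ is defined by $t\Delta_{\alpha\alpha}\Delta_{\beta\beta}=t^\mu$.
Hence $g=G_{\alpha\beta}+(h^*h)_{\alpha\beta}(0)/\mu$ solves $g'=\mu g/t+\psi$
with $\psi\in L^2$. On each side of $0$ it differs from the solution in (A4) by a
multiple of $t^\mu$. Thus $G\in AC^2$ and $G(0)=-\Gamma$. Here $\Gamma$ is the
matrix of Lemma \ref{LaL} for $H=h(0)$, with $e_p$ replaced by $j^{n_p-1}e_p$ and
$l$ by $n_p-1-l$.

It follows that $tQ=hG^{-1}h^*$ belongs to $AC^2$ and equals $-Q_0$ at $t=0$. By
\eqref{leg}, $Q_0-jQ_0j=-M$. Hence the poles in \eqref{g1} cancel, and
$\wt v\in L^2$. Finally, $yS^{-1}=hG^{-1}\Delta$ and $S^{-1}=t\Delta G^{-1}\Delta$
are continuous at $t=0$. So $(A^*,yS^{-1},-S^{-1})$ is a triple for $\wt v$ in a
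full neighbourhood of $x_0$, and it transforms $\wt v$ into $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TmS}: sufficiency]
Near each point of $\Sigma$ represent $v$ as in Proposition \ref{PnR}, and continue
$u$ across that point by the matrices $\wt T$ of Lemma \ref{LaT}. By \eqref{g1}
this is consistent with \eqref{sys} on both sides. Each $u(x_2)u(x_1)^{-1}$ is a
product of such matrices and of regular transfer matrices, so it belongs to
$\cT_{x_2-x_1}$.
\end{proof}

\begin{Rk}\label{RkM}
Suppose that $V$ is meromorphic near $x_0$ with a simple pole, and that all
solutions of \eqref{sys} are meromorphic there for all $\la$. Then the eigenvalues
of $M$ are integers. The function $y$ constructed above for $t>0$ is a combination
of $\la$-derivatives of solutions, so it is meromorphic, and its continuation can
be used for $t<0$. With this choice all functions in the proof are meromorphic in
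$x$. Thus meromorphic continuation satisfies Definition \ref{DnS}.
\end{Rk}

\begin{Rk}\label{RkN}
Let $m_1=m_2=1$, $e=\col[1,1]/\sqrt2$ and $t=x-x_0$. The triple $(0,e,t)$
transforms $0$ into $v=i/t$. Let $u$ be the meromorphic fundamental solution. The
solution
\[
z(x,\la)=\la^{-1}\Big(\Big(\cos\la t-\frac{\sin\la t}{\la t}\Big)e
+i\sin(\la t)\,je\Big)
\]
is entire of type $|t|$, is $O(1/\la)$ on $\BR$, and satisfies $z^\#jz=0$. For
$x>x_0$ replace $u(x)$ by $u(x)\big(I+icz(0)z(0)^\#j\big)$ with $c\in\BR$. This
adds $icz(x_2)z(x_1)^\#j$ to the transfer matrices across $x_0$, which remain in
$\cT_{x_2-x_1}$. So one potential may have many fundamental solutions. We do not
parametrize them here. By Theorem \ref{TmM}, $R_L$ distinguishes between them.
\end{Rk}

\section{Direct scattering problem}\label{SecD}

We begin with regular systems. For $v\in L^2_{loc}[0,\infty)$ let $R_x$ be the Weyl
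function of the system on $[x,\infty)$, and let $R=R_0$. By (A5),
\begin{equation}\label{gx}
u(x,\la)\col[I,R]=e^{i\la x}\col[I,R_x]\,g_x
\end{equation}
with invertible $g_x$. Substitution into \eqref{sys} gives
\begin{equation}\label{ric}
g_x'=ivR_xg_x,\quad g_0=I,\qquad R_x'=-i(v^*+R_xvR_x+2\la R_x).
\end{equation}
The scalar case of the next proposition is known \cite{SW,Den1}. We prove the
rectangular case by the method of Killip and Simon \cite{KS}, which combines a
step-by-step sum rule with semicontinuity.

\begin{Pn}\label{PnReg}
$(a)$ If $v_n\to v$ weakly in $L^2(0,\infty)$, then the Weyl functions converge
pointwise in $\BC_+$.

$(b)$ For $v\in L^2_{loc}[0,\infty)$ we have $\cE(R)=\int_0^\infty\tr vv^*\,dx$,
where both sides may be infinite.

$(c)$ For $v\in L^2(0,\infty)$ the solution \eqref{Jost} exists and is unique. It
equals $e^{i\la x}\col[I,R_x]\vp_x^{-1}$, where $\vp_x$ is outer,
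$\vp_x^*\vp_x=I-R_x^*R_x$ on $\BR$, and $\vp_x(i\infty)=I$. On $\BR$, relation
\eqref{Jost} holds locally in measure.
\end{Pn}

\begin{proof}
$(a)$ Fix $\la\in\BC_+$. By \eqref{ric}, the contractions $R^{(n)}_x$ corresponding
to $v_n$ are equicontinuous in $x$. Any locally uniform limit $P_x$ of a
subsequence solves the Riccati equation in \eqref{ric} for $v$. If $g'=ivP_xg$ and
$g(0)=I$, then $e^{i\la x}\col[I,P_x]g$ solves \eqref{sys}. It is square integrable
because $\|g(x)\|\le e^{c\sqrt x}$. Hence $P_0=R(\la)$.

$(b)$ By \eqref{ric} we have $g_x^{\pm1}\in H^\infty$, and by \eqref{gx}
\begin{equation}\label{mod}
I-R^*R=g_x^*(I-R_x^*R_x)g_x\quad\text{a.e.\ on }\BR .
\end{equation}
Take $-\log\det$ and integrate against $\pi^{-1}\eta^2(\la^2+\eta^2)^{-1}d\la$. By
the Poisson formula, the contribution of $g_x$ is
\begin{equation}\label{contr}
-2\eta\log|\det g_x(i\eta)|
=-\mathrm{Re}\Big(i\int_0^x\tr\big(v(t)\,2\eta R_t(i\eta)\big)\,dt\Big).
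\end{equation}
For $t\le X$, the Riccati equation gives
\begin{equation}\label{ie}
R_t=e^{2i\la(X-t)}R_X+i\int_t^Xe^{2i\la(\tau-t)}(v^*+R_\tau vR_\tau)\,d\tau .
\end{equation}
Let $\eta\to\infty$. With $X=x+2$ we see that $R_t(i\eta)\to0$ uniformly on
$[0,x+1]$. With $X=x+1$ we then get $2\eta R_t(i\eta)\to iv(t)^*$ in $L^2(0,x)$. So
\eqref{contr} tends to $\int_0^x\tr vv^*$, and monotone convergence yields
\begin{equation}\label{step}
\cE(R)=\cE(R_x)+\int_0^x\tr vv^*\,dt .
\end{equation}
This proves the inequality $\ge$ in $(b)$, and equality for compactly supported $v$.

The function
$-\log\det(I-Z^*Z)=-\log\det\left[\begin{smallmatrix}I&Z^*\\Z&I\end{smallmatrix}\right]$
is convex in $Z$. By Jensen's inequality,
\begin{equation}\label{jen}
\cE\big(s(\cdot+i\ve)\big)\le\cE(s)\qquad(s\in\cS_0,\ \ve>0).
\end{equation}
Let $v\in L^2$, and let $R^{(n)}$ correspond to $v$ cut off at $n$. Apply
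\eqref{jen} to $R^{(n)}$, and use $(a)$ and Fatou's lemma, first as $n\to\infty$
and then as $\ve\to0$. We get $\cE(R)\le\int_0^\infty\tr vv^*$.

$(c)$ With $\eta=\im\la$, formula \eqref{ie} gives
$\|R_t\|\le2\int_t^\infty e^{-2\eta(\tau-t)}\|v\|\,d\tau$. So $R_t\to0$ as
$t\to\infty$, and $\int_0^\infty\|vR_t\|\,dt=O(1/\eta)$. Hence $g_x$ converges
locally uniformly in $\BC_+$ to an invertible $g_\infty$. The functions
$\vp_x=g_\infty g_x^{-1}$ satisfy $\vp_x(i\infty)=I$ and give a solution with the
property \eqref{Jost}. It is unique by (A5).

Let $\vp$ be an outer factor of $I-R^*R$. By \eqref{mod}, $\vp g_x^{-1}$ is an
outer factor of $I-R_x^*R_x$. It is contractive, and the modulus of its determinant
tends to $1$ in $\BC_+$ because $\cE(R_x)\to0$. Thus the holomorphic function
$\vp g_\infty^{-1}$ has unitary values and is constant. So $\vp_x$ is an outer
factor of $I-R_x^*R_x$.

Finally, $\int_\BR\|R_x\|^2\le\pi\cE(R_x)\to0$. Also $\vp_x(i)\to I$ and
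$\tr(I-\vp_x)^*(I-\vp_x)\le2\,\mathrm{Re}\tr(I-\vp_x)$. By the Poisson formula,
$\vp_x\to I$ in $L^2(d\la/(1+\la^2))$. The last assertion follows.
\end{proof}

Now we allow singularities. For $T\in\cT_\ell$ we have $T^{-1}=jT^\#j$. By
\eqref{PW}, as $|\la|\to\infty$ in $\ov{\BC_+}$,
\begin{equation}\label{as}
\begin{split}
e^{i\la\ell}T&=\diag(e^{2i\la\ell}I,\,I)+o(1),\\
e^{i\la\ell}T^{-1}&=\diag(I,\,e^{2i\la\ell}I)+o(1),
\end{split}
\end{equation}
and the remainders belong to $H^2\cap H^\infty$. We write $T_{ik}^\#$ for
$(T_{ik})^\#$.

\begin{Tm}\label{TmD}
Let $(v,u)$ be a system with finitely many singularities. There is a unique
meromorphic $R$ in $\BC_+$, the Weyl function, such that $u\col[I,R]$ is square
integrable at infinity. It belongs to some class $\cS_\vk$. We have
$\cE(R)<\infty$ if and only if $v$ is square integrable at infinity. In that case
the solution \eqref{Jost} exists and is unique, $Y(0,\cdot)$ is given by
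\eqref{col1} with $\vp(i\infty)=I$, and $R_L=R$.
\end{Tm}

\begin{proof}
Fix $\ell$ to the right of $\Sigma$. Let $T=u(\ell,\cdot)$, and let $R_\ell$ be the
Weyl function of the regular system on $[\ell,\infty)$. The initial values of the
solutions that are square integrable at infinity form the range of
\begin{equation}\label{F}
\begin{bmatrix}F_1\\F_2\end{bmatrix}
:=e^{i\la\ell}T^{-1}\begin{bmatrix}I\\R_\ell\end{bmatrix}
=e^{i\la\ell}\begin{bmatrix}T_{11}^\#-T_{21}^\#R_\ell\\
T_{22}^\#R_\ell-T_{12}^\#\end{bmatrix}\in H^\infty .
\end{equation}
By \eqref{as}, $F_1\to I$ at infinity. On $\BR$ we have
$T_{11}^*T_{11}=I+T_{21}^*T_{21}$ with $T$ bounded. So
$\|(T_{11}^\#)^{-1}T_{21}^\#\|\le c<1$ in a complex neighbourhood of $\BR$. Hence
$F_1^{-1}$ is bounded outside a compact subset of $\BC_+$. The Weyl function
$R=F_2F_1^{-1}$ therefore has finitely many poles and is bounded away from them.
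Moreover,
\begin{equation}\label{mod2}
F_1^*(I-R^*R)F_1=I-R_\ell^*R_\ell\quad\text{a.e.\ on }\BR .
\end{equation}
Thus $R\in\cS_\vk$ for some $\vk$.

On $\BR$ the functions $F_1^{\pm1}$ and $T_{22}^{\pm1}$ are bounded, and
$T_{12},T_{21}\in L^2$. From $RF_1=F_2$ we see that $R\in L^2$ if and only if
$R_\ell\in L^2$. So both are in $L^2$ as soon as $\cE(R)$ or $\cE(R_\ell)$ is
finite. In that case
\begin{align*}
\log|\det F_1|&=\tfrac12\log\det(I+T_{21}^*T_{21})
+\log\big|\det\big(I-(T_{11}^*)^{-1}T_{21}^*R_\ell\big)\big|\\
&=O\big(\|T_{21}\|^2+\|T_{21}\|\,\|R_\ell\|\big)
\end{align*}
is summable. By \eqref{mod2}, $\cE(R)$ and $\cE(R_\ell)$ are finite
simultaneously. By Proposition \ref{PnReg}, this happens exactly when
$v\in L^2(\ell,\infty)$.

Then Proposition \ref{PnReg}$(c)$ on $[\ell,\infty)$ provides $Y$, and
\[
Y(0,\cdot)=\col[F_1,F_2]\vp_\ell^{-1}=\col[b,s]\,(b^{-1}F_1)\vp_\ell^{-1}.
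\]
Both $\col[F_1,F_2]$ and $\col[b,s]$ have rank $m_1$ throughout $\BC_+$. So
$(b^{-1}F_1)^{\pm1}$ have no poles in $\BC_+$ and belong to $H^\infty$. Hence
$\vp=\vp_\ell F_1^{-1}b$ is outer, $\vp(i\infty)=I$, and $\vp^*\vp=I-s^*s$ by
\eqref{mod2}.
\end{proof}

\section{Inverse problems}\label{SecI}

In this section, $O$-estimates refer to some halfplane $\im\la>\eta$ unless stated
otherwise. Let $R$ be holomorphic and bounded in such a halfplane. We say that
$T\in\cT_\ell$ {\it matches} $R$ if $T\col[I,R]=O(e^{i\la\ell})$. For
\[
R_T=-T_{12}^\#(T_{11}^\#)^{-1}
\]
we have $T\col[I,R_T]=\col[(T_{11}^\#)^{-1},0]$. So \eqref{as} shows that
\begin{equation}\label{match}
T\text{ matches }R\quad\Longleftrightarrow\quad R-R_T=O(e^{2i\la\ell}).
\end{equation}

\begin{La}\label{LaU}
$(a)$ At most one $T\in\cT_\ell$ matches a given $R$.

$(b)$ The Weyl function of a system with finitely many singularities is matched by
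$u(x,\cdot)$ for all $x\notin\Sigma$. No other function has this property.
\end{La}

\begin{proof}
$(a)$ Let $T$ and $\wt T$ match $R$. Then $\wt T$ matches $R_T$. Put
$\Psi=\left[\begin{smallmatrix}I&0\\R_T&I\end{smallmatrix}\right]e^{-i\la\ell j}$.
By \eqref{as}, $\wt T\Psi=O(1)$ and $T\Psi\to I$ as $\im\la\to\infty$. So the
entire function $E=\wt TT^{-1}$ is bounded in an upper halfplane. By symmetry so is
$E^{-1}$, and hence $E=j(E^{-1})^\#j$ is bounded in a lower halfplane. By
\eqref{PW}, $E$ is bounded in horizontal strips and tends to $I$ along $\BR$.
Liouville's theorem gives $E=I$.

$(b)$ For $\ell$ to the right of $\Sigma$, formula \eqref{F} gives
$u(\ell)\col[I,R]=e^{i\la\ell}\col[I,R_\ell]F_1^{-1}=O(e^{i\la\ell})$. For smaller
$x$ use $u(x)u(\ell)^{-1}=O(e^{-i\la(\ell-x)})$. If $\wt R$ has the same property,
then $R-\wt R=O(e^{2i\la x})$ for all large $x$. Let $\|R-\wt R\|\le c$ for
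$\im\la\ge\eta$. The maximum principle gives
$\|R-\wt R\|\le ce^{-2x(\im\la-\eta)}$ there, so $R=\wt R$.
\end{proof}

\begin{La}\label{LaW}
Let $(v_0,u_0)$ be a regular system with Weyl function $s$. Take an observable
triple for $v_0$ with $\det S(0)\ne0$, let $v$ be the transformed potential, and put
$u(x,\la)=w(x,\la)u_0(x,\la)w(0,\la)^{-1}$. Then $(v,u)$ is a system with finitely
many singularities, all of them integer. Their total multiplicity is the number of
negative eigenvalues of $S(0)$ minus that of $S(x)$ for large $x$. In terms of the
blocks of $w(0,\cdot)$, the Weyl function is
\[
R=(w_{21}+w_{22}s)(w_{11}+w_{12}s)^{-1}.
\]
\end{La}

\begin{proof}
Everything but the last formula follows from \eqref{g1}, Lemma \ref{LaT} and
Proposition \ref{PnC}. Further,
\[
u(x)\col[I,R]=w(x)u_0(x)\col[I,s](w_{11}+w_{12}s)^{-1}=O(e^{i\la x}),
\]
so Lemma \ref{LaU}$(b)$ applies.
\end{proof}

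The systems of \cite{FKS} are the case $v_0=0$, $s=0$. In the notation used there,
$A=\alpha^*$, $y=j\Lambda^*$ and $w(0,\cdot)=W$. We use their rational result to
settle the regular case.

\begin{Pn}\label{PnE}
Every $s\in\cS_0$ with $\cE(s)<\infty$ is the Weyl function of a regular system
with a potential in $L^2(0,\infty)$.
\end{Pn}

\begin{proof}
For rational $s$ with $s(\infty)=0$, this follows from (A3), Lemma \ref{LaW} and
Proposition \ref{PnReg}$(b)$. In general, put
$s_\ve(\la)=(1-\ve)(1-i\ve\la)^{-2}s(\la+i\ve)$. By \eqref{jen},
$\cE(s_\ve)\le\cE(s)$. The function $(\la+i)s_\ve$ is continuous on
$\ov{\BC_+}\cup\{\infty\}$, so it is a uniform limit of polynomials in
$(\la-i)/(\la+i)$. Hence $s_\ve$ is a limit, both uniformly in $\BC_+$ and in
$L^2(\BR)$, of rational functions vanishing at infinity. As $\|s_\ve\|\le1-\ve$,
the values of $\cE$ converge too.

Thus there are rational $s_n\in\cS_0$ with $s_n(\infty)=0$, $s_n\to s$ in $\BC_+$,
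and $\sup\cE(s_n)<\infty$. By Proposition \ref{PnReg}$(b)$ their potentials are
bounded in $L^2(0,\infty)$. By part $(a)$, any weak limit point has the Weyl
function $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TmM}]
The necessity in $(i)$ and the formula for $Y(0,\cdot)$ are contained in Theorem
\ref{TmD}. If two systems have the same reflection coefficient, then by Lemma
\ref{LaU} their fundamental solutions agree outside the two singular sets. So the
systems coincide.

Let $R=sb^{-1}\in\cS_\vk$ and $\cE(R)<\infty$. Since $\cE(s)=\cE(R)$, Proposition
\ref{PnE} gives $v_0$. Formulas \eqref{real} and \eqref{rec} define an observable
triple for $v_0$ with $w(0,\cdot)=\diag(b,I)$. By Lemma \ref{LaW}, the transformed
system has only integer singularities and its Weyl function is $R$. By Theorem
\ref{TmD}, its potential is square integrable at infinity and $R_L=R$.

It remains to prove \eqref{index}. Since $S(0)=-I_\vk$, we must show that $S(x)>0$
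for large $x$. Suppose not. Then the nested compact sets
$\{f:\|f\|=1,\ f^*S(x)f\le0\}$ have a common point. Hence the subspace
$\cL=\{f:\ yf\in L^2(0,\infty)\}$ is nonzero.

For $f\in\cL$ put $\psi(x,\tau)=y(x)e^{i\tau A}f$. By \eqref{tr},
$\partial_\tau\psi=j\partial_x\psi-iV_0\psi$, and so
$\partial_\tau\|\psi\|^2=\partial_x(\psi^*j\psi)$. Therefore
$\int_\tau^{X-\tau}\|\psi\|^2dx$ does not increase for $0\le\tau\le X/2$. Letting
$X\to\infty$ we get $e^{i\tau A}\cL\subset\cL$ for $\tau>0$. Thus $A\cL\subset\cL$.

Take an eigenvector $f\in\cL$, $Af=\mu f$. Then $\mu\in\BC_+$ and $Cf\ne0$ by (A3).
The function $yf$ is a square integrable solution of the system with potential
$v_0$ at $\la=\mu$, with initial value $\col[Cf,0]$. So $s(\mu)Cf=0$. By
\eqref{real} we also have
\[
b(\mu)Cf=Cf-C(\mu-A^*)^{-1}(A-A^*)f=0 .
\]
This is impossible, because $\col[b,s]$ has rank $m_1$ at $\mu$.
\end{proof}

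For $\ell\notin\Sigma$, the {\it truncation} of a system at $\ell$ is obtained by
setting $v=0$ on $(\ell,\infty)$ and keeping $u$ on $[0,\ell]$. By \eqref{F}, its
reflection coefficient is $R_T$ with $T=u(\ell,\cdot)$.

\begin{proof}[Proof of Theorem \ref{TmS}: necessity]
By uniqueness, each truncation of $(v,u)$ coincides with the system constructed
from its reflection coefficient in the preceding proof. That system has only
integer singularities.
\end{proof}

Finally, we drop all conditions at infinity and allow $\Sigma$ to be infinite. For
an $m_2\times m_1$ function $k\in L^2_{loc}[0,\infty)$ put
\[
\wh k_x(\la)=\int_0^{2x}e^{i\la t}k(t)\,dt,\qquad
(K_xf)(t)=\int_0^tk(t-\tau)f(\tau)\,d\tau ,
\]
where $K_x$ acts from $L^2((0,2x);\BC^{m_1})$ to $L^2((0,2x);\BC^{m_2})$. We call
$k$ the {\it $A$-function} of a system if $u(x,\cdot)$ matches $\wh k_x$ for all
$x\notin\Sigma$. In the normalization of \cite{GS} the $A$-function is $-2k(2x)$,
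and the positivity condition of \cite{Sa2,GS} says that $\|K_x\|<1$ for all $x$.

\begin{Tm}\label{TmA}
Every system with singularities has a unique $A$-function, and every
$k\in L^2_{loc}[0,\infty)$ is the $A$-function of exactly one system with
singularities. A point $x_0$ belongs to $\Sigma$ if and only if $1$ is a singular
value of $K_{x_0}$, and then
\[
\nu(x_0)=\dim\ker(I-K_{x_0}^*K_{x_0}).
\]
\end{Tm}

\begin{proof}
{\it Step 1.} Let $x\notin\Sigma$. By \eqref{as}, $R_{u(x)}$ belongs to $H^2$ in a
halfplane, so it is a Fourier--Laplace transform. For $x'<x$ it is matched by
$u(x')$, by Lemma \ref{LaU}$(b)$ for the truncation at $x$. By \eqref{match}, the
inverse transforms of $R_{u(x)}$ and $R_{u(x')}$ agree on $(0,2x')$. This defines
$k$, and \eqref{match} shows that $k$ is unique. By Lemma \ref{LaU}$(a)$, $k$
determines the system.

Conversely, let $k$ and $\ell>0$ be given. The function $e^{-2i\la\ell}\wh k_\ell$
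is continuous on $\BR$ and vanishes at infinity. So there is a rational $r$
without real poles, with $r(\infty)=0$, such that $R=\wh k_\ell+e^{2i\la\ell}r$
has norm at most $1/2$ on $\BR$. Then $R\in\cS_\vk$ for some $\vk$, and
$\cE(R)<\infty$ because $R\in L^2(\BR)$. The system given by Theorem \ref{TmM} has
an $A$-function equal to $k$ on $(0,2\ell)$. By Lemma \ref{LaU}$(a)$, the systems
for $\ell<\ell'$ agree on $[0,\ell)$. Together they define the required system.

{\it Step 2.} We show that $1$ is not a singular value of $K_x$ for
$x\notin\Sigma$. Let $K_xf=g$ and $K_x^*g=f$, and let $\wh f,\wh g$ be the Fourier
transforms over $(0,2x)$. Put $T=u(x,\cdot)$, $R=R_T$ and
$E=e^{-i\la x}T\col[\wh f,\wh g]$. Since $K_xf=g$, we have
$\wh g-R\wh f=e^{2i\la x}o(1)$ as $\im\la\to\infty$. Hence
\[
E=e^{-i\la x}T\col[I,R]\wh f+e^{-i\la x}T\col[0,I](\wh g-R\wh f)\to0
\]
uniformly as $\im\la\to\infty$. In a lower halfplane, $K_x^*g=f$ gives
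$\wh f-R^\#\wh g=O(1)$. There we also have $\wh g=O(e^{2i\la x})$,
$T=O(e^{i\la x})$ and
$T\col[R^\#,I]=\col[0,(T_{22}^\#)^{-1}]=O(e^{-i\la x})$. So
\[
E=e^{-i\la x}T\col[R^\#,I]\wh g+e^{-i\la x}T\col[I,0](\wh f-R^\#\wh g)
\]
is bounded there. As $E$ is entire and bounded in horizontal strips, $E=0$. Thus
$f=0$ and $g=0$.

{\it Step 3.} The operators $K_x$ are compact, and their singular values are
continuous and nondecreasing in $x$. Let $n(x)$ be the number of those exceeding
$1$. By Step 2, $n$ is locally constant off $\Sigma$, and its jump at
$x_0\in\Sigma$ is $\dim\ker(I-K_{x_0}^*K_{x_0})$. So it suffices to prove that
$n(x)=\vk:=\sum_{x_0<x}\nu(x_0)$ for $x\notin\Sigma$.

Truncation at $x$ changes neither $n(x)$ nor $\vk$. After it, $n(x')=n(x)$ for all
$x'>x$, and the transform of $k$ is $R=R_{u(x)}$. By \eqref{index},
$R=sb^{-1}\in\cS_\vk$. For $f\in L^2(0,\infty)$, (A2) shows that
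$k*f\in L^2(0,\infty)$ if and only if $\wh f\in bH^2$, and then
$\|k*f\|\le\|f\|$. These $f$ form a subspace of codimension $\vk$, so
$n(x')\le\vk$. On the unit sphere of its orthogonal complement,
$\|k*f\|_{L^2(0,2x')}$ increases to infinity, uniformly by compactness. So
$n(x')\ge\vk$ for large $x'$.
\end{proof}

\section{Appendix on function theory and regular systems}

Function classes refer to $\BC_+$ and are understood entrywise. For (A1) and the
Beurling--Lax theorem see, for instance, \cite{AD}.

\medskip\noindent
{\bf (A1)} A function is of bounded type if it is a quotient of two $H^\infty$
functions. It is in $N^+$ if the denominator can be chosen outer. One has
$N^+\cap L^p(\BR)=H^p$ for $p=2,\infty$. If $f\ne0$ is of bounded type, then
$\log|f|$ is summable with the weight $(1+\la^2)^{-1}$. If $D\ge0$ is a bounded
matrix function on $\BR$ and $\log\det D$ is summable with this weight, then
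$D=\vp^*\vp$ with an outer $\vp$, that is, $\vp\in H^\infty$ and
$\vp^{-1}\in N^+$. The factor $\vp$ is unique up to a constant unitary left factor,
and $\log|\det\vp|$ is the Poisson integral of its boundary values.

\medskip\noindent
{\bf (A2)} Let $R$ be of bounded type and contractive a.e.\ on $\BR$. By the
Beurling--Lax theorem,
\[
\cD(R):=\{f\in H^2:\ Rf\in H^2\}=bH^2
\]
with a square inner $b$. Then $s=Rb$ is holomorphic and contractive, which is
\eqref{KL}. If $F$ and $RF$ are in $N^+$, then $b^{-1}F\in N^+$, as one sees after
multiplying by a scalar outer function. The column $\col[b,s]$ has full rank in
$\BC_+$, since $b(\mu)c=0$ and $s(\mu)c=0$ would give $bc/(\la-\mu)\in\cD(R)$. We
have $R\in\cS_\vk$ if and only if $\cD(R)$ has codimension $\vk$, and then
\eqref{KL} is the Krein--Langer factorization \cite{KL1}. The codimension is finite
if $R$ has finitely many poles and is bounded away from them.

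\medskip\noindent
{\bf (A3)} A rational inner $b$ of degree $\vk$ with $b(\infty)=I$ has a
realization \eqref{real} in which the pair $C,A$ is observable and the spectrum of
$A$ lies in $\BC_+$. If $s\in\cS_0$ is rational and $s(\infty)=0$, then by
\cite[Theorem 1.1]{FKS} we have $s=W_{21}W_{11}^{-1}$, where
\[
W(\la)=I+ij\Lambda_0^*S_0^{-1}(\la-\alpha)^{-1}\Lambda_0,\qquad
\alpha S_0-S_0\alpha^*=i\Lambda_0j\Lambda_0^*,
\]
$S_0>0$, and the pair $\alpha,\Lambda_0$ is controllable.

\medskip\noindent
{\bf (A4)} If $h\in AC^2$, then $(h(t)-h(0))/t\in L^2$ by Hardy's inequality, and
$\int_0^1\sigma^lh(t\sigma)\,d\sigma\in AC^2$ for $l\ge0$ by Minkowski's
inequality. For an integer $\mu$ and $\psi\in L^2(0,\delta)$, the equation
$g'=\mu g/t+\psi$ has the solution
\[
g=t^\mu\int_0^t\tau^{-\mu}\psi\,d\tau\quad(\mu\le0),\qquad
g=-t^\mu\int_t^\delta\tau^{-\mu}\psi\,d\tau\quad(\mu\ge1).
\]
Hardy's inequality and its dual give $\|g/t\|_2\le2\|\psi\|_2$. Hence
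$\|g'\|_2\le(1+2|\mu|)\|\psi\|_2$ and $g(0)=0$.

\medskip\noindent
{\bf (A5)} For a locally summable $v$ on $[0,\infty)$ there is a unique holomorphic
contractive $R$ in $\BC_+$, the Weyl function, such that the square integrable
solutions of \eqref{sys} are exactly the functions $u(x,\la)\col[I,R(\la)]c$ with
$c\in\BC^{m_1}$ \cite[Section 2.2]{SSR}. If $v\in L^2(0,\ell)$, then
$u(\ell,\cdot)\in\cT_\ell$. Indeed, the $n$-th term of the Picard series is the
Fourier transform of a function on $(-\ell,\ell)$ whose $L^2$ norm is at most
$c\|v\|_2\|v\|_1^{n-1}/(n-1)!$.

\end{document}
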